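# ADMISSIBILITY OF THE SINGLE-STEP PROCEDURE FOR ONE-SIDED MULTIPLE ENDPOINTS: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Suppose $k$ one-sided hypotheses on normal means are tested, with loss 1 for each false rejection and loss $b$ for each false acceptance. Cohen and Sackrowitz [*Ann. Statist.* **33** (2005) 126–144] proved that the single-step procedure is admissible if the covariance matrix is known and intraclass, with correlation $\rho\ge -1/b$. We settle the question for every known covariance matrix and for losses that may differ between endpoints. We also treat estimated variances. The results are as follows.

(i) For composite null hypotheses and known covariance, the procedure is always admissible.

(ii) For point null hypotheses and known covariance, it is admissible if and only if certain products of correlations and loss ratios, taken around cycles of endpoints, are at most 1. For the loss above this says that every correlation is at least $-1/b$.

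(iii) With a pooled variance estimate and a common positive critical value, as in Dunnett's procedure, it is inadmissible under the loss above for point nulls whenever $k\ge2$, and admissible for composite nulls.

(iv) With a separate variance estimate for each endpoint, it is always admissible.

*AMS subject classifications.* 62C15, 62F03, 62J15.
*Key words and phrases.* Additive loss, admissibility, Dunnett's procedure, finite action problem, multiple endpoints, single-step procedure.

## 1. Introduction

The simplest multiple testing procedure compares each test statistic with a fixed critical value. The one-sided Bonferroni procedure and the procedure of Dunnett (1955) are of this single-step type. Such a procedure uses the dependence between endpoints only in choosing its constants. It is therefore natural to ask whether some other procedure has uniformly smaller expected loss.

Lehmann (1957) posed multiple testing as a finite action problem in which the losses of the component problems are added. In that framework Cohen and Sackrowitz (CS) (2005a), Theorem 4.1, showed that the single-step procedure is admissible when the covariance matrix is known and intraclass and $\rho\ge-1/b$. Their theorem does not say what happens when $\rho<-1/b$, which can occur if $b>k-1$. Nor does it cover unequal correlations or unknown variances.

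Later work has dealt mostly with stepwise procedures and vector risks. CS (2005b) showed that the step-up procedure is inadmissible. Cohen, Sackrowitz and Xu (2009) and Ghosh and Chakrabarti (2026) gave step-down procedures that are admissible for the vector of component risks under any known covariance. Admissibility for that vector risk can be checked one test at a time, by a theorem of Matthes and Truax (1967). Additive loss is harder, because a loss on one endpoint may be offset by a gain on another; Ghosh and Chakrabarti leave it open for their procedures. With a common unknown variance, Gupta and Miescke (1984) studied the minimaxity of multiple $t$-tests against a control. We know of no earlier strengthening of Theorem 4.1 of CS (2005a).

For the loss function of CS (2005a), our results are the following.

RESULT 1.1. Let the covariance matrix be known and positive definite. For the nulls $\mu_i\le0$ the single-step procedure is admissible. For the nulls $\mu_i=0$ it is admissible if and only if all correlations are at least $-1/b$.

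RESULT 1.2. Let the covariance matrix be known up to a scale factor, let $k\ge2$, and let the critical values be equal and positive. Whatever the correlations and the value of $b$, the procedure is admissible for the nulls $\mu_i\le0$ and inadmissible for the nulls $\mu_i=0$.

RESULT 1.3. Let the covariance matrix be unknown. The procedure based on the marginal $t$ statistics is admissible for both kinds of null hypothesis.

Thus the bound $-1/b$ is sharp in one problem and unnecessary in the other. When the losses vary between endpoints a new phenomenon appears: the procedure can be admissible for every pair of endpoints and inadmissible for three together.

Section 2 gives the models and the loss function, and Section 3 gives the procedures. Sections 4 and 5 state the results for known and for estimated variances. The proofs are collected in the Appendix.

## 2. Models and preliminaries

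2.1. *Models.* We observe a $k$-variate normal vector $Z$ with mean $\mu$. The point null problem is

$$H_i:\mu_i=0\quad\text{vs}\quad K_i:\mu_i>0,\qquad i=1,\dots,k,\qquad \mu\in[0,\infty)^k. \tag{2.1}$$

The composite null problem is

$$H_i:\mu_i\le0\quad\text{vs}\quad K_i:\mu_i>0,\qquad i=1,\dots,k,\qquad \mu\in\mathbb R^k. \tag{2.2}$$

We consider three models. In each, $\Sigma$ is positive definite, and $n\ge1$ is an integer.

(I) $Z\sim N(\mu,\Sigma)$, with $\Sigma$ known.

(II) $Z\sim N(\mu,\sigma^2\Sigma)$, with $\Sigma$ known and $\sigma>0$ unknown. We also observe an independent $S>0$ with $S^2\sim\sigma^2\chi^2_n$.

(III) $Z\sim N(\mu,\Sigma)$, and we also observe an independent Wishart matrix $W$ with $n$ degrees of freedom and parameter $\Sigma$. Here $\Sigma$ ranges over any set that contains all positive diagonal matrices.

In Models I and II we rescale the coordinates so that $\Sigma=(\rho_{ij})$ is a correlation matrix. Comparing $k$ treatments with a control through the differences of means and the pooled variance leads to Model II.

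2.2. *Preliminaries.* A false rejection of $H_i$ costs $a_i>0$, a false acceptance costs $b_i>0$, and the costs are added. Put $\beta_i=b_i/a_i$. The loss of CS (2005a) is the case $a_i=1$, $b_i=b$.

We identify a procedure with its vector of test functions $\psi=(\psi_1,\dots,\psi_k)$. Its risk is

$$R(\psi)=\sum_{i:\mu_i\le0}a_iE\psi_i+\sum_{i:\mu_i>0}b_iE(1-\psi_i).$$

Let $\psi^*$ be the single-step procedure and let $\psi$ be a competitor. Write $d_i=\psi_i-\psi_i^*$. Let $w_i(t)=b_i$ for $t>0$ and $w_i(t)=-a_i$ for $t\le0$. The *gain* of $\psi$ is

$$g=R(\psi^*)-R(\psi)=\sum_{i=1}^kw_i(\mu_i)\,Ed_i. \tag{2.3}$$

The procedure $\psi^*$ is inadmissible if some $\psi$ has $g\ge0$ at all parameter points and $g>0$ at one of them. Otherwise it is admissible.

Two facts are used throughout. First, $d_i\ge0$ where $\psi^*$ accepts $H_i$, and $d_i\le0$ where it rejects. Second, if $\psi^*$ is inadmissible in the marginal problem formed by a subset of the endpoints, then it is inadmissible, since the remaining tests can be left unchanged.

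## 3. Single-step procedures

Let $C_1,\dots,C_k$ be real constants.

PROCEDURE 3.1. In Model I, $H_i$ is rejected when $Z_i>C_i$.

PROCEDURE 3.2. In Model II, $H_i$ is rejected when $Z_i>C_iS$.

PROCEDURE 3.3. In Model III, $H_i$ is rejected when $Z_i>C_i\sqrt{W_{ii}}$.

The usual factor $n^{-1/2}$ has been absorbed in $C_i$. Dunnett's procedure is Procedure 3.2 with equal critical values.

## 4. Properties of single-step with known covariance

THEOREM 4.1. *For problem* (2.2), *Procedure* 3.1 *is admissible for all $\Sigma$, all losses $a_i,b_i$ and all critical values.*

The proof is in Appendix A.1.

For the point null problem define, for $i\ne j$,

$$\gamma_{ij}=\begin{cases}\rho_{ij},&\rho_{ij}\ge0,\\ \beta_i|\rho_{ij}|,&\rho_{ij}<0.\end{cases}$$

THEOREM 4.2. *For problem* (2.1), *Procedure* 3.1 *is admissible if and only if*

$$\gamma_{i_1i_2}\gamma_{i_2i_3}\cdots\gamma_{i_li_1}\le1 \tag{4.1}$$

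*for every $l\ge2$ and all distinct indices $i_1,\dots,i_l$.*

Sufficiency is proved in Appendix A.1 and necessity in Appendix A.2. The criterion does not involve the critical values.

COROLLARY 4.3. *Suppose $\beta_i=b$ for all $i$. For problem* (2.1), *Procedure* 3.1 *is admissible if and only if $\rho_{ij}\ge-1/b$ for all $i\ne j$.*

Indeed, under this condition every $\gamma_{ij}\le1$. If $\rho_{ij}<-1/b$, then $\gamma_{ij}\gamma_{ji}>1$.

REMARK 4.4. In general, cycles longer than 2 cannot be omitted from (4.1). Take $k=3$, $\rho_{12}=-0.4$, $\rho_{13}=\rho_{23}=0.4$ and $(\beta_1,\beta_2,\beta_3)=(20,1/4,1)$. The three cycles of length 2 have products $0.8$, $0.16$ and $0.16$, so the procedure is admissible for each pair of endpoints. But $\gamma_{12}\gamma_{23}\gamma_{31}=1.28$, so it is inadmissible for the three together.

## 5. Properties of single-step with estimated variances

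THEOREM 5.1. *For problem* (2.1), *suppose at least two of the $C_i$ are positive. Then Procedure* 3.2 *is inadmissible for all $\Sigma$, $n$ and losses $a_i,b_i$.*

The proof is in Appendix A.2. Theorem 5.1 applies even when $\Sigma$ is the identity, or has all correlations $1/2$ as in the balanced comparison with a control. In both cases the procedure is admissible when $\sigma$ is known. The improving procedures in Theorems 4.2 and 5.1 are small explicit perturbations of $\psi^*$. We make no claim about the size of their gain or about their familywise error rate.

THEOREM 5.2. *For problem* (2.2), *Procedure* 3.2 *is admissible for all $\Sigma$ and $n$ in each of the following cases:*

(i) *$\beta_1=\dots=\beta_k$ and $C_1=\dots=C_k>0$;*

(ii) *$\beta_1=\dots=\beta_k=1$, with arbitrary critical values.*

The proof is in Appendix A.3.

THEOREM 5.3. *For problems* (2.1) *and* (2.2), *Procedure* 3.3 *is admissible for all $n$, all losses $a_i,b_i$ and all critical values.*

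The proof is in Appendix A.1.

REMARK 5.4. Models I and III are settled completely by these theorems. Model II is settled for the loss of CS (2005a) with a common positive critical value. We have not determined whether Theorem 5.2 holds for arbitrary unequal $\beta_i$ and $C_i$.

# APPENDIX

The letter $K$ denotes finite positive constants whose value may change from line to line. The $i$th unit vector is $e_i$.

## A.1. Proofs of Theorems 4.1 and 5.3 and of sufficiency in Theorem 4.2

The idea of comparing risks and their derivatives at $\mu=0$ comes from CS (2005a). They differentiate one weighted sum of risks. The next lemma keeps all the first-order inequalities.

Hold the covariance fixed. The function $D_i(\mu)=E_\mu d_i$ is smooth. Let $D_{ij}=\partial D_i/\partial\mu_j$ at $\mu=0$, and let $h_i(t)=\max(a_it,-b_it)\ge0$.

LEMMA A.1. *Suppose $g\ge0$. Then $D_i(0)=0$ for all $i$, and for all $j$,*

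$$b_jD_{jj}\ge\sum_{i\ne j}h_i(D_{ij}). \tag{A.1}$$

*In problem* (2.2) *we also have*

$$a_jD_{jj}\ge\sum_{i\ne j}h_i(-D_{ij}). \tag{A.2}$$

PROOF. Fix $\mu$ and let $I=\{i:\mu_i=0\}$. Increase by $\varepsilon$ those $\mu_i$, $i\in I$, for which $D_i(\mu)<0$. Apply $g\ge0$ at the new point and let $\varepsilon\downarrow0$. This gives

$$\sum_{i\notin I}w_i(\mu_i)D_i(\mu)\ge\sum_{i\in I}h_i(D_i(\mu)).$$

At $\mu=0$ the left side is 0, so every $D_i(0)=0$. Now take $\mu=te_j$, divide by $t$ and let $t\downarrow0$ to get (A.1). Taking $\mu=-te_j$ gives (A.2). □

In Model I, $D_{ij}=E_0[d_i\,(\Sigma^{-1}Z)_j]$. Since $E_0d_i=0$,

$$\sum_j\rho_{ij}D_{ij}=E_0[d_i\,(Z_i-C_i)]=-E_0\big[|d_i|\,|Z_i-C_i|\big]. \tag{A.3}$$

So if some combination of the left sides of (A.3) with positive coefficients is nonnegative, then all $d_i=0$ a.e. and $g\equiv0$. Admissibility follows once such a combination is found.

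PROOF OF THEOREM 4.1. We have $h_i(t)+h_i(-t)=(a_i+b_i)|t|$. Adding (A.1) and (A.2) therefore gives

$$(a_j+b_j)D_{jj}\ge\sum_{i\ne j}(a_i+b_i)|D_{ij}|.$$

As $|\rho_{ij}|\le1$, summing over $j$ shows that $\sum_i(a_i+b_i)\sum_j\rho_{ij}D_{ij}\ge0$. □

PROOF OF SUFFICIENCY IN THEOREM 4.2. Let $\lambda_j$ be the supremum of the products of the $\gamma$'s along directed walks ending at $j$, where the empty walk has product 1. By (4.1), deleting a cycle from a walk does not decrease its product. Hence $1\le\lambda_j<\infty$, and $\lambda_j\ge\lambda_i\gamma_{ij}$ for $i\ne j$.

Considering the two signs of $\rho_{ij}$ shows that $b_i\rho_{ij}t\ge-\gamma_{ij}h_i(t)$ for all $t$. Therefore, by (A.1),

$$\sum_i\lambda_ib_i\sum_j\rho_{ij}D_{ij}\ge\sum_j\lambda_j\Big\{b_jD_{jj}-\sum_{i\ne j}h_i(D_{ij})\Big\}\ge0.\qquad\square$$

PROOF OF THEOREM 5.3. Suppose $g\ge0$. Let $V_i=Z_i^2+W_{ii}$ and $c_i=C_i/\sqrt{1+C_i^2}$. Almost surely, the procedure rejects $H_i$ exactly when $Z_i>c_i\sqrt{V_i}$.

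In the submodel with $\mu=0$ and $\Sigma$ diagonal, $V=(V_1,\dots,V_k)$ is complete and sufficient. By Lemma A.1, $Ed_i=0$ throughout this submodel, so $E[d_i\mid V]=0$. When $\Sigma$ is the identity, (A.1) gives

$$0\le D_{ii}=E_0[d_iZ_i]=E_0\big[d_i(Z_i-c_i\sqrt{V_i})\big]=-E_0\big[|d_i|\,|Z_i-c_i\sqrt{V_i}|\big].$$

Thus $d_i=0$ a.s. All distributions in the model have the same null sets, so $g\equiv0$. □

## A.2. Proofs of necessity in Theorem 4.2 and of Theorem 5.1

Suppose a statistic $Y$ has density $c(\theta)e^{\theta'y}h(y)$, where $\theta\in[0,\infty)^k$ and $\theta_i>0$ exactly when $\mu_i>0$. Suppose $\psi_i^*=0$ on an open set $\mathcal A_i$ of $y$ values and $\psi_i^*=1$ on an open set $\mathcal R_i$. Suppose also that $h$ is continuous and positive on these sets.

A *transfer* is a vector $\nu=(\nu_1,\dots,\nu_k)$ of finitely supported signed measures such that the positive atoms of $\nu_i$ lie in $\mathcal A_i$ and the negative atoms lie in $\mathcal R_i$. Sums and positive multiples of transfers are transfers. Put

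$$L_i(\theta)=\int e^{\theta'y}\,\nu_i(dy),\qquad g_\nu(\theta)=\sum_iw_i(\theta_i)L_i(\theta).$$

Call $\nu$ *improving* if $g_\nu\ge0$ on $[0,\infty)^k$ and $g_\nu>0$ on $(0,\infty)^k$.

LEMMA A.2. *For every transfer $\nu$ there is a procedure, depending only on $Y$, whose gain is $g_\nu(\theta)$ times a positive function of $\theta$.*

PROOF. Let $\chi$ be a continuous probability density supported in a small ball about 0, and put

$$d_i(y)=\frac{\varepsilon}{h(y)}\int\chi(y-x)\,\nu_i(dx).$$

If the ball and $\varepsilon>0$ are small enough, then $0\le\psi_i^*+d_i\le1$. Moreover $E_\theta d_i=\varepsilon c(\theta)L_i(\theta)\int e^{\theta'y}\chi(y)\,dy$. □

LEMMA A.3. *Let $k=2$, $p^i\in\mathcal A_i$ and $q^i\in\mathcal R_i$, $i=1,2$. Suppose that*

(a) *$\ell_{ij}=p^i_j-q^i_j>0$ for all $i,j$;*

(b) *$p^j_j\ge p^i_j$ and $q^j_j\ge q^i_j$ for $i\ne j$;*

(c) *$\beta_1\beta_2\ell_{11}\ell_{22}\ge\ell_{12}\ell_{21}$.*

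*Then an improving transfer exists.*

PROOF. By (c) there are $\lambda_1,\lambda_2>0$ with $b_j\lambda_j\ell_{jj}\ge a_i\lambda_i\ell_{ij}$ for $i\ne j$. Let $\nu_i=\lambda_i(\delta_{p^i}-\delta_{q^i})$. Then $g_\nu(0)=0$, and $g_\nu>0$ on $(0,\infty)^2$ by (a). On the axes,

$$L_i(te_j)=t\lambda_i\ell_{ij}\int_0^1\exp\{t(xp^i_j+(1-x)q^i_j)\}\,dx,\qquad t>0.$$

By (b) the integral is largest for $i=j$. Hence $b_jL_j(te_j)\ge a_iL_i(te_j)$ for $i\ne j$, that is, $g_\nu(te_j)\ge0$. □

PROOF OF THEOREM 5.1. We may take $k=2$ and $C_1,C_2>0$. Put $\rho=\rho_{12}$, $\omega=\sqrt{1-\rho^2}$ and

$$T=Z'\Sigma^{-1}Z+S^2,\qquad Y=\Sigma^{-1}Z/\sqrt T.$$

Given $T$, the density of $Y$ on the ellipse $y'\Sigma y<1$ has the required form, with $\theta=\sqrt T\mu/\sigma^2$ and $h(y)=(1-y'\Sigma y)^{(n-2)/2}$. The function $h$ does not involve $T$. An improving transfer therefore gives a procedure whose conditional gain is nonnegative for every $T$, and positive when $\mu_1,\mu_2>0$. It suffices to find such a transfer.

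We have $y'\Sigma y=(y_1+\rho y_2)^2+\omega^2y_2^2$. So $H_1$ is rejected exactly when

$$y_1+\rho y_2>c_1\sqrt{1-\omega^2y_2^2},\qquad c_1=C_1/\sqrt{1+C_1^2}\in(0,1).$$

The boundary of this region inside the ellipse is the arc

$$P(\varphi)=\big(c_1\sin\varphi+\rho\,\omega^{-1}\cos\varphi,\ -\omega^{-1}\cos\varphi\big),\qquad0<\varphi<\pi.$$

Provisionally set $p^1=P(2\varphi)$ and $q^1=P(\varphi)$. As $\varphi\downarrow0$, both points tend to $(\rho,-1)/\omega$, and

$$\ell_{11}\sim c_1\varphi,\qquad\ell_{12}\sim3\varphi^2/(2\omega).$$

Define $p^2,q^2$ in the same way with the coordinates interchanged. They tend to $(-1,\rho)/\omega$. Since $\rho>-1$, conditions (a)–(c) all hold strictly for small $\varphi$. They continue to hold after we slightly decrease $p^i_i$ and slightly increase $q^i_i$, which puts $p^i$ in $\mathcal A_i$ and $q^i$ in $\mathcal R_i$. Lemma A.3 now applies. □

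In Model I we take $Y=\Sigma^{-1}(Z-C)$, where $C=(C_1,\dots,C_k)'$. Then $\theta=\mu$, and

$$\mathcal A_i=\{y:(\Sigma y)_i<0\},\qquad\mathcal R_i=\{y:(\Sigma y)_i>0\}.$$

Write $|\theta|=\sum_j\theta_j$. The next lemma supplies a transfer whose gain is large far from the origin.

LEMMA A.4. *In Model* I, *suppose the graph with edges $\{i,j\}$, $\rho_{ij}\ne0$, is connected, and that $\rho_{ij}>0$ for some $i\ne j$. Then there are a transfer $\nu$ and a constant $K_1>0$ such that*

$$g_\nu(\theta)\ge|\theta|\,(e^{|\theta|/2}-K_1)\qquad\text{for all }\theta\in[0,\infty)^k.$$

PROOF. Let $U$ be the set of $y\in\mathbb R^k$ for which some transfer $\nu$ and constant $K$ satisfy $g_\nu(\theta)\ge e^{\theta'y}-K$ on $[0,\infty)^k$. The set $U$ has four properties.

1. It contains every $y$ with nonpositive coordinates. Take $\nu=0$.
2. It is closed under multiplication by $t>0$. Dilating the atoms by $t$ replaces $g_\nu(\theta)$ by $g_\nu(t\theta)$.
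3. It is closed under addition. Add the transfers, note that $e^{\theta'(y+\tilde y)/2}\le e^{\theta'y}+e^{\theta'\tilde y}$, and use property 2.
4. If $y\in\mathcal A_i$ and $\tilde y\in U$ differ only in coordinate $i$, then $y\in U$.

To prove property 4, consider the transfer consisting of one atom of $\nu_i$, of mass $1/b_i$, at $y$. Its gain is $e^{\theta'y}$ if $\theta_i>0$. If $\theta_i=0$, its gain is $-e^{\theta'y}/\beta_i$, and then $e^{\theta'y}=e^{\theta'\tilde y}$. In both cases the gain is at least $e^{\theta'y}-(1+1/\beta_i)e^{\theta'\tilde y}$. Now add $1+1/\beta_i$ times the transfer belonging to $\tilde y$.

Let $0<\rho_{ij}<r<1$. The point $e_i-(2/\rho_{ij})e_j$ lies in $\mathcal A_i$, so it lies in $U$ by properties 1 and 4. The point $e_i-re_j$ lies in $\mathcal A_j$ and differs from the previous point only in coordinate $j$, so it too lies in $U$. By symmetry $e_j-re_i\in U$. Hence

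$$(1-r^2)e_i=(e_i-re_j)+r(e_j-re_i)\in U,$$

and $U$ contains all real multiples of $e_i$.

Next suppose $U$ contains all multiples of some $e_u$, and $\rho_{uv}\ne0$ with $v\ne u$. For a suitable $t$ we have $e_v+te_u\in\mathcal A_v$, so this point lies in $U$ by property 4. Adding $-te_u$ gives $e_v\in U$. By connectedness every $e_v$ lies in $U$, and hence so does $(1,\dots,1)'$. Thus some transfer has $g_\nu\ge e^{|\theta|}-K$.

Finally, make the total mass of each $\nu_i$ zero by adding a negative atom at $e_i/2$ or a positive atom at $-e_i/2$. The new transfer has $g_\nu\ge e^{|\theta|}-Ke^{|\theta|/2}$, which exceeds $|\theta|e^{|\theta|/2}$ for large $|\theta|$. It also has $L_i(0)=0$ for all $i$, so $g_\nu\ge-K|\theta|$ on any bounded set. These two bounds give the lemma. □

PROOF OF NECESSITY IN THEOREM 4.2. Suppose (4.1) fails for some cycle. Keep only the endpoints on that cycle and relabel them $1,\dots,k$, with indices taken modulo $k$. Then $P=\prod_i\gamma_{i,i+1}>1$. In particular no $\rho_{i,i+1}$ is zero.

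*Case 1: all $\rho_{i,i+1}$ are negative.* Then $\prod_i\beta_i\beta_{i+1}\rho_{i,i+1}^2=P^2>1$, so one of the factors exceeds 1. We may therefore take $k=2$ and $\rho_{12}=-r<0$, with $\beta_1\beta_2r^2>1$. Choose $r_0\in(0,r)$ with $\beta_1\beta_2r_0^2\ge1$, and set

$$p^1=p^2=-(\varepsilon,\varepsilon)',\qquad q^1=p^1-(r_0,1)',\qquad q^2=p^2-(1,r_0)'.$$

Then $(\Sigma p^i)_i=-\varepsilon(1-r)<0$. Also $(\Sigma q^i)_i=r-r_0-\varepsilon(1-r)$, which is positive for small $\varepsilon>0$. Conditions (a)–(c) hold, so Lemmas A.3 and A.2 show that $\psi^*$ is inadmissible.

*Case 2: some $\rho_{i,i+1}$ is positive.* Choose positive $x_i$ with $x_i=P^{-1/k}\gamma_{i,i+1}x_{i+1}$ for all $i$. These equations are consistent around the cycle. Fix $\zeta\in(P^{-1/k},1)$ and put

$$\xi_i=\begin{cases}-\zeta x_{i+1},&\rho_{i,i+1}>0,\\ \zeta\beta_ix_{i+1},&\rho_{i,i+1}<0,\end{cases}\qquad v^i=\frac{x_ie_i+\xi_ie_{i+1}}{b_i}.$$

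Then $b_i(\Sigma v^i)_i=x_i-\zeta\gamma_{i,i+1}x_{i+1}<0$. So for every $\varepsilon>0$ the measures

$$\nu_i^\varepsilon=(\delta_{\varepsilon v^i}-\delta_{-\varepsilon v^i})/(2\varepsilon)$$

form a transfer, with $L_i(\theta)=\varepsilon^{-1}\sinh(\varepsilon\theta'v^i)$.

We have $w_i(\theta_i)\theta_i=b_i\theta_i$. Also $w_i(\theta_i)/b_i$ equals 1 or $-1/\beta_i$, so $w_i(\theta_i)\xi_i/b_i\ge-\zeta x_{i+1}$. Therefore

$$\sum_iw_i(\theta_i)\,\theta'v^i\ge(1-\zeta)\sum_ix_i\theta_i\ge c|\theta|$$

for some $c>0$. Since $|\sinh t-t|\le|t|^3e^{|t|}$,

$$g_{\nu^\varepsilon}(\theta)\ge c|\theta|-K\varepsilon^2|\theta|^3e^{K\varepsilon|\theta|},$$

with $K$ independent of $\varepsilon$. Add to $\nu^\varepsilon$ the transfer of Lemma A.4, multiplied by $c/(2K_1)$. The gain of the sum is at least

$$|\theta|\Big\{\frac c2+\frac{c}{2K_1}e^{|\theta|/2}-K\varepsilon^2|\theta|^2e^{K\varepsilon|\theta|}\Big\}.$$

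For small $\varepsilon$ the expression in braces is positive for all $\theta$. The sum is then improving, and Lemma A.2 completes the proof. □

## A.3. Proof of Theorem 5.2

Suppose $g\ge0$. We show that all $d_i=0$ a.e.

Write $x=(z,s)$, $\|z\|^2=z'\Sigma^{-1}z$ and $Q_\mu(x)=\|z-\mu\|^2+s^2$. Note that $|z_i|\le\|z\|$. Let $dx$ stand for $s^{n-1}\,dz\,ds$ on $\mathbb R^k\times(0,\infty)$. With $\eta=1/(2\sigma^2)$, the hypothesis $g\ge0$ says that

$$\sum_iw_i(\mu_i)\int d_i\,e^{-\eta Q_\mu}\,dx\ge0\qquad\text{for all }\mu\in\mathbb R^k,\ \eta>0. \tag{A.4}$$

Let $\beta$ be the common loss ratio and put $\tau=1/(1+\beta)$, so that $w_i(t)=(a_i+b_i)(1\{t>0\}-\tau)$. For $m>-1$ define

$$f_m(t)=\frac12+\frac{\Gamma((m+1)/2)}{\sqrt\pi\,\Gamma(m/2)}\int_0^t(1+u^2)^{-(m+1)/2}\,du,$$

with $f_0\equiv1/2$. For $m>0$, $f_m(t)$ is the Student distribution function with $m$ degrees of freedom, evaluated at $t\sqrt m$.

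In case (i) let $C>0$ be the common critical value. The function $m\mapsto f_m(C)$ is continuous. It tends to $-\infty$ as $m\downarrow-1$ and to 1 as $m\to\infty$. So we may fix $m$ with

$$f_m(C)=\tau, \tag{A.5}$$

where $-1<m<0$ if $\beta>1$, and $m>0$ if $\beta<1$. The value $\beta=1$ is covered by case (ii).

PROOF OF THEOREM 5.2 WHEN $\beta\ge1$. We use priors of the type introduced by Kiefer and Schwartz (1965). For $\lambda>0$ take $\sigma^{-2}=1+\lambda$. Multiply (A.4) by $e^{\eta\|\mu\|^2}$ and integrate over $\mu/\sigma^2\sim N(0,\lambda\Sigma)$. Completing the square gives

$$\sum_i(a_i+b_i)\int d_i\,e^{-Q_0/2}\,e^{-\lambda s^2/2}\{\Phi(\sqrt\lambda z_i)-\tau\}\,dx\ge0.$$

By Lemma A.1 with $\sigma=1$, $\int d_ie^{-Q_0/2}dx=0$. Subtracting the constant $1/2-\tau$ therefore gives

$$\sum_i(a_i+b_i)\int d_i\,e^{-Q_0/2}\Big[e^{-\lambda s^2/2}\{\Phi(\sqrt\lambda z_i)-\tfrac12\}+(\tfrac12-\tau)(e^{-\lambda s^2/2}-1)\Big]dx\ge0. \tag{A.6}$$

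Suppose $\beta>1$. Integrate (A.6) against $\lambda^{m/2-1}d\lambda$. Each of the two terms in brackets has constant sign in $\lambda$. Write $\Phi(\sqrt\lambda z_i)-\frac12=\int_0^{z_i}\sqrt{\lambda/2\pi}\,e^{-\lambda u^2/2}du$. The integrals of the two terms are then seen to be

$$(s^2/2)^{-m/2}\,\frac{\Gamma((m+1)/2)}{\sqrt\pi}\int_0^{z_i/s}(1+u^2)^{-(m+1)/2}du\qquad\text{and}\qquad(s^2/2)^{-m/2}\,\Gamma(m/2)(\tfrac12-\tau).$$

They are $O(|z_i|^{|m|})$ and $O(s^{|m|})$ respectively, so Fubini's theorem applies. By (A.5) their sum is a positive multiple of

$$s^{-m}\int_C^{z_i/s}(1+u^2)^{-(m+1)/2}du,$$

which has the sign of $z_i-Cs$. Since $d_i\,(z_i-Cs)\le0$, the integrated inequality forces all $d_i=0$ a.e.

If $\beta=1$, the second term in (A.6) vanishes. Integration against $d\lambda/\lambda$ turns the first into $\operatorname{arsinh}(z_i/s)$, which is integrable against $e^{-Q_0/2}dx$. We may subtract the constant $\operatorname{arsinh}C_i$. The difference has the sign of $z_i-C_is$, and the same conclusion follows. □

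For the rest of the Appendix, $\beta<1$ and $m>0$. We need two lemmas. For a set $I$ of $j\ge1$ indices, let $\|z_I\|^2=z_I'\Sigma_I^{-1}z_I$, where $\Sigma_I$ is the corresponding submatrix. Define

$$\Pi_I(d\mu,d\eta)=\|\mu_I\|^{m-j}\,\eta^{(m+k)/2-1}\,d\mu\,d\eta,\qquad G_I(x)=\int e^{-\eta Q_\mu(x)}\,d\Pi_I.$$

LEMMA A.5. *We have $G_I(x)=K(\|z_I\|^2+s^2)^{(m-j)/2}s^{-m}$, and for $i\in I$,*

$$\int w_i(\mu_i)\,e^{-\eta Q_\mu(x)}\,d\Pi_I=(a_i+b_i)\,G_I(x)\,\{f_m(z_i/s)-\tau\}.$$

PROOF. Integrating out $\eta$ and then the coordinates of $\mu$ outside $I$ leaves a constant times

$$\|\mu_I\|^{m-j}\,(\|z_I-\mu_I\|^2+s^2)^{-(m+j)/2}\,d\mu_I.$$

Apply the Kelvin inversion $\mu_I=\xi/\|\xi\|^2$, which preserves the sign of each coordinate and has Jacobian $\|\xi\|^{-2j}$. With $T=\|z_I\|^2+s^2$,

$$\|z_I-\mu_I\|^2+s^2=T\|\xi\|^{-2}\big(\|\xi-z_I/T\|^2+(s/T)^2\big).$$

The powers of $\|\xi\|$ cancel, and the measure becomes

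$$T^{-(m+j)/2}\big(\|\xi-z_I/T\|^2+(s/T)^2\big)^{-(m+j)/2}d\xi.$$

Its total mass is $KT^{(m-j)/2}s^{-m}$. After normalization it is a multivariate Student law with $m$ degrees of freedom, under which $\xi_i>0$ has probability $f_m(z_i/s)$. □

The function $G_I$ need not be integrable near $s=0$. We deal with this by a local version of the exponential-weighting argument of Stein (1956).

LEMMA A.6. *Fix $\mu^0\in\mathbb R^k$ and $r>0$. Let $I=\{i:\mu_i^0=0\}$, $Q=Q_{\mu^0}$ and $B=\{Q<r^2\}$. Suppose that*

(a) *for $l\notin I$, we have $|\mu^0_l|>r$, and $\psi_l^*=1\{\mu_l^0>0\}$ on $B$;*

(b) *for $i\in I$, $\int_B|d_i|\,G_I\,dx<\infty$.*

*Then $d_1,\dots,d_k$ all vanish a.e. on $B'=\{Q<r^2/32\}$.*

PROOF. First suppose $I\ne\varnothing$, and let $N\ge1$. The constants $K$ below do not depend on $N$. Given $(\tilde\mu,\tilde\eta)$, put

$$\eta=\tilde\eta+N,\qquad\mu=(\tilde\eta\tilde\mu+N\mu^0)/\eta.$$

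For $i\in I$, $\mu_i$ and $\tilde\mu_i$ have the same sign. Completing the square gives

$$\mathcal E(x):=\tilde\eta Q_{\tilde\mu}(x)+NQ(x)=\eta Q_\mu(x)+(N\eta/\tilde\eta)\|\mu-\mu^0\|^2. \tag{A.7}$$

Define

$$u(\tilde\mu,\tilde\eta)=\sum_{i\in I}w_i(\tilde\mu_i)\int_Bd_i\,e^{-\mathcal E}dx.$$

By (b), Lemma A.5 and (A.5),

$$\int u\,d\Pi_I=-\sum_{i\in I}(a_i+b_i)\int_B|d_i|\,|f_m(z_i/s)-\tau|\,G_I\,e^{-NQ}dx. \tag{A.8}$$

We bound $u$ from below on two regions.

Suppose $\|\mu-\mu^0\|>r/4$. By (A.7), $\mathcal E\ge\tilde\eta Q_{\tilde\mu}$ and $\mathcal E\ge Nr^2/16$. Averaging these two bounds gives

$$u\ge-Ke^{-Nr^2/32}\sum_{i\in I}\int_B|d_i|\,e^{-\tilde\eta Q_{\tilde\mu}/2}dx.$$

The $\Pi_I$-integral of $e^{-\tilde\eta Q_{\tilde\mu}/2}$ is $2^{(m+k)/2}G_I$. By (b), this region contributes at least $-Ke^{-Nr^2/32}$ to (A.8).

Suppose $\|\mu-\mu^0\|\le r/4$. By (a), $w_l(\mu_l)d_l\le0$ on $B$ for $l\notin I$. So (A.4) at $(\mu,\eta)$, together with (A.7), gives $u\ge-K\int_{B^c}e^{-\mathcal E}dx$. Let $x^0=(\mu^0,r/4)$. For $x\notin B$ we have $Q_\mu(x)\ge9Q(x)/16$ and $Q_\mu(x^0)\le r^2/8\le Q(x)/8$. Hence

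$$\mathcal E(x)\ge\mathcal E(x^0)+\tfrac7{16}NQ(x)\ge\tilde\eta Q_{\tilde\mu}(x^0)+\tfrac7{16}NQ(x).$$

This region contributes at least $-KG_I(x^0)\int_{B^c}e^{-7NQ/16}dx\ge-Ke^{-Nr^2/32}$.

Thus (A.8) is at least $-Ke^{-Nr^2/32}$. Multiply by $e^{Nr^2/32}$ and let $N\to\infty$. It follows that $d_i=0$ a.e. on $B'$ for $i\in I$.

Now, whether or not $I$ is empty, apply (A.4) at $(\mu^0,\eta)$ with $\eta\ge1$. By (a) and what has just been shown,

$$\sum_{l\notin I}|w_l(\mu^0_l)|\int_{B'}|d_l|\,e^{-\eta Q}dx\le K\int_{(B')^c}e^{-\eta Q}dx\le Ke^{-\eta r^2/32}.$$

Letting $\eta\to\infty$ shows that $d_l=0$ a.e. on $B'$ for $l\notin I$. □

PROOF OF THEOREM 5.2 WHEN $\beta<1$. Let $J_M(x)$ be the number of indices $l$ with $|z_l|>Ms$, and write $d=(d_1,\dots,d_k)$. We prove by induction on $j=-1,0,\dots,k$ the statement

$$(\mathrm S_j)\qquad\text{for some }M\ge C,\quad d=0\text{ a.e. on }\{J_M\ge k-j\}.$$

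Statement $(\mathrm S_{-1})$ is vacuous, and $(\mathrm S_k)$ is the desired conclusion.

Assume $(\mathrm S_{j-1})$ with constant $M$. Let $\mu^0$ have a zero set $I$ of size $j$. If $j<k$, put $r=\min_{l\notin I}|\mu_l^0|/(M+1)$. If $j=k$, let $r>0$ be arbitrary.

On $B$ we have $s<r$ and $|z_l-\mu_l^0|<r$. So for $l\notin I$, $z_l$ has the sign of $\mu_l^0$ and $|z_l|>Ms\ge Cs$. This gives condition (a) of Lemma A.6.

By $(\mathrm S_{j-1})$, at almost every point of $B$ where $d\ne0$ we have $|z_i|\le Ms$ for all $i\in I$. At such points $G_I\le Ks^{-j}$, by Lemma A.5. Hence

$$\int_B|d_i|\,G_I\,dx\le K\int_0^rs^{-j}s^js^{n-1}ds<\infty,$$

which is condition (b). Therefore $d=0$ a.e. on $B'$. If $j=k$, then $r$ is arbitrary and $(\mathrm S_k)$ follows.

Let $j<k$ and $M'\ge M$, and suppose $J_{M'}(x)\ge k-j$. If $J_M(x)>k-j$, then $x$ is covered by $(\mathrm S_{j-1})$. Otherwise exactly $j$ coordinates satisfy $|z_i|\le Ms$, and all the others satisfy $|z_l|>M's$. Let $\mu^0$ be $z$ with those $j$ coordinates replaced by 0. Then $Q_{\mu^0}(x)\le Ks^2$, where $K$ depends only on $M$ and $\Sigma$, while $r>M's/(M+1)$. So for a sufficiently large fixed $M'$, every such $x$ lies in one of the open sets $B'$. Countably many of these sets have the same union as all of them. This proves $(\mathrm S_j)$ and completes the proof. □
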